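\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\setenumerate{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\COR}{COR}

\title{Minimal Characterizations of\\ Dynamic Random Utility Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a universal polynomial, the size of the smallest linear system that characterizes the Dynamic Random Utility Model (DRUM) on a full panel of choices from budgets. The result holds for every number of goods, every time window, and every collection of budgets. The minimal size is that of the static test in one period, multiplied by the number of rational type profiles in the other periods. Thus, enumerating types can be avoided in one period, and essentially in only one. We also find the exact range of the known axioms for two budgets per period: conditions of this form characterize DRUM if and only if, in all periods but at most one, all crossing budgets share the same intersection.
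\end{abstract}

\section{Introduction}

How many restrictions does it take to express that a panel of consumers is rational? In the Dynamic Random Utility Model (DRUM), consumers maximize utilities that may differ across people and change over time in any way that does not depend on the budgets. \citet{KA} (henceforth KA) give two characterizations of this model. Their Theorem~1 covers all finite collections of budgets. It says that the data are a mixture of profiles of rational demand types, so it needs one unknown and one inequality per profile. Their Theorem~2 replaces the mixture by three short axioms, but it covers only two periods with two budgets each. One would like a characterization that is as general as the first and as short as the second.

We find out how far this can be achieved. Let $N_t$ be the number of rational types in period $t$, so that the system in KA has $\prod_tN_t$ inequalities. Let $s$ be a period with the most types, let $M=\prod_{t\neq s}N_t$, and let $\sigma$ be the size of the smallest static characterization for period $s$. With two goods, $\sigma$ is at most quadratic in the number of budgets. DRUM has a characterization with $M\sigma$ inequalities. Our main result is that every linear characterization, with any auxiliary unknowns, has at least $(M\sigma)^{1/700}$ inequalities. This is not a worst-case bound. It holds for \emph{each} collection of budgets, with no genericity assumption, provided that any two budgets from different periods are observed together.

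The result rests on a new property of static demand. Whenever a collection of budgets admits $N$ rational types, there are at least $(\log_2N)/191$ yes-or-no questions about a consumer's type whose answers are logically independent and whose population frequencies are identified. In a cross-section, one sees only the frequency of each answer. In a panel, one also sees how answers are correlated across periods, and the set of feasible correlations is known to have no short description.

We also extend Theorem~2 of KA to its largest possible domain. The axioms in that theorem are products of static restrictions. We show that such products characterize DRUM exactly when all periods but at most one are \emph{pencils}, meaning that all crossing budgets of the period have the same intersection. For two goods, we list the resulting axioms. Finally, for fixed numbers of goods and periods, characterizations of polynomial size exist for all budgets only in the case of two goods and one period.

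The closest work is \citet{KAPG}. They represent DRUM through Kronecker products, extend the axioms of KA to any number of periods with two budgets each, and treat the general case through a hierarchy of extensions. Using \citet{ALPP}, they tie the sufficiency of product conditions to linear independence of the static types. We identify the budgets for which this holds. \citet{CMT} show that product conditions can fail in abstract choice. \citet{KPA} give a finite test and a finite family of inequalities when choice functions are unrestricted. To our knowledge, no earlier paper bounds from below the size of all linear characterizations of DRUM on budgets.

The static model is due to \citet{MR} and, for budgets, \citet{KS} (henceforth KS). \citet{HS} give explicit inequalities for two goods. For more goods, \citet{SCD} use column generation, and \citet{CSZ} obtain a network-flow characterization with at most $I2^J$ inequalities for $J$ budgets and $I$ patches.\footnote{\citet{KoS} propose one static inequality per subfamily of budgets. As stated in their June 2024 version, these inequalities are not sufficient with three goods. Take prices $(2,1,1)$, $(1,2,1)$, $(1,1,2)$ and equal expenditures. On each budget, put mass $1/2$ above both other budgets and mass $1/2$ below both. Their inequalities hold, but a rational type chooses below both other budgets at most once.} We show that the flow characterization has no dynamic counterpart of comparable size. Our notion of size comes from \citet{Yan}, and we rely on the lower bound for the correlation polytope of \citet{FMPTW}, in the form given by \citet{KW}. A jump in difficulty between two and three goods was found for a deterministic problem by \citet{BV}.

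Section~\ref{sec:setup} describes the environment. Section~\ref{sec:char} contains the main theorem. Section~\ref{sec:pencil} goes beyond the simple-setup of KA. Section~\ref{sec:general} compares numbers of goods and periods, and Section~\ref{sec:int} adds intersection patches. Section~\ref{sec:conc} concludes. Proofs are collected in Appendix~\ref{app}.

\section{Setup}\label{sec:setup}

There are $K\geq2$ goods and $T\geq1$ periods. Period $t$ has $J^t<\infty$ budgets
\[
B^t_j=\{y\in\Real^K_+:p_{j,t}'y=1\},\qquad j=1,\dots,J^t,
\]
where the normalized prices $p_{j,t}\in\Real^K_{++}$ are distinct within the period. Budgets $j$ and $k$ of the same period \emph{cross} if $p_{j,t}-p_{k,t}$ has both a positive and a negative entry. In that case, the line through $p_{j,t}$ and $p_{k,t}$ in price space is a \emph{crossing line}. To avoid trivialities, we assume that some pair of budgets crosses.

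As in KS, two bundles on a budget are in the same \emph{patch} if they have the same position (above, on, or below) relative to every other budget of the period. Until Section~\ref{sec:int}, we follow the usual practice of dropping patches that lie on several budgets. These have probability zero when demand is continuous.

\begin{definition}[Types]
A type in period $t$ selects one patch from each budget so that the relation ``the patch selected from $B^t_j$ lies below $B^t_k$'' has no cycles.
\end{definition}

Types are exactly the selections generated by continuous, strictly concave, monotone utilities (see KS). We identify a type with its $0/1$ vector, indexed by patches. Let $\R^t$ be the set of types and $N_t=|\R^t|$. Let $P^t$ be the convex hull of $\R^t$, and let $C^t$ be the convex cone it generates.

A budget path lists one budget per period, and a choice path lists one patch from each of these budgets. The dynamic stochastic demand $\rho$ gives the probability of every choice path on every observed budget path. Each budget appears in some observed path. The panel is \emph{complete} if all budget paths are observed. It is \emph{pairwise complete} if any two budgets from different periods appear together in some observed path.

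By Theorem~1 of KA, $\rho$ is consistent with DRUM if and only if it belongs to
\[
P=\conv\{a^1\otimes\dots\otimes a^T:\ a^t\in\R^t\text{ for all }t\},
\]
where only the coordinates on observed paths are kept. We take this as the definition of DRUM.

\begin{definition}[Size]
A linear characterization of a polytope $Q$ is a finite system of linear equalities and weak inequalities, in a vector $q$ and possibly auxiliary unknowns, that is solvable if and only if $q\in Q$. Its size is the number of inequalities. The smallest size is the extension complexity $\xc(Q)$.
\end{definition}

The definition covers lists of linear axioms, mixture representations, network flows, and linear tests based on replicas. Equalities and unknowns are not counted, which only strengthens a lower bound. The mixture representation of KA gives $\xc(P)\leq\prod_tN_t$.

\section{Characterization of DRUM}\label{sec:char}

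We first observe that the types of one period need not be listed. Fix a period $s$, and let $\R^{-s}$ be the set of Kronecker products of types from the other periods. We write the factor for period $s$ last. For a vector $\eta$ indexed by the patches of period $s$, let $\eta(j\prec k)$ be its sum over the patches of $B^s_j$ that lie below $B^s_k$.

\begin{proposition}\label{prop:char}
The following are equivalent:
\begin{enumerate}
\item $\rho$ is consistent with DRUM.
\item There are $\eta_r\in C^s$, $r\in\R^{-s}$, such that $\rho=\sum_r r\otimes\eta_r$ on the observed paths.
\end{enumerate}
If $K=2$, then $\eta\in C^s$ if and only if $\eta\geq0$, $\eta$ has the same total $\lambda$ on every budget, and
\begin{equation}\label{eq:warp}
\eta(j\prec k)+\eta(k\prec j)\leq\lambda\quad\text{for all crossing }j,k.
\end{equation}
\end{proposition}

The proposition is elementary, and its last part is the static result of \citet{HS}. Our main theorem says that it is already the best possible characterization, up to a polynomial that does not depend on the budgets, on $K$, or on $T$.

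\begin{theorem}\label{thm:main}
Let $s$ maximize $N_t$, and put $M=\prod_{t\neq s}N_t$ and $\sigma=\xc(P^s)$. Then DRUM has a linear characterization of size $M\sigma$. If the panel is pairwise complete, then
\[
(M\sigma)^{1/700}\ \leq\ \xc(P)\ \leq\ M\sigma .
\]
\end{theorem}

In two leading cases the static term $\sigma$ can be eliminated.

\begin{corollary}\label{cor:cases}
Suppose the panel is pairwise complete.
\begin{enumerate}
\item If $K=2$, then $M^{1/700}\leq\xc(P)\leq2(J^s)^2M$.
\item If $T\geq2$ and every period has the same budgets, with $N$ types, then $N^{T/1400}\leq\xc(P)\leq N^T$ for any $K$.
\end{enumerate}
\end{corollary}

Part (i) holds because each budget has at most $J^s$ patches, so the system around \eqref{eq:warp} has at most $2(J^s)^2$ inequalities. Part (ii) holds because $M=N^{T-1}\geq N^{T/2}$ and $\sigma\leq N$. By (i), a two-good, two-period panel has a test of polynomial size if and only if one of its periods has polynomially many types. By (ii), when the same budgets recur, the mixture representation of KA is itself optimal up to a polynomial.

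\begin{example}[Grid]\label{ex:grid}
Let $K=2$ and $1\leq\mu_1<\dots<\mu_n\leq2$. Take $n$ steep budgets with prices $\mu_i(3,1)$ and $n$ flat budgets with prices $\mu_i(1,3)$. Each budget has $n+1$ patches. Suppose that from every steep budget the consumer picks the patch next to the axis of good~2, which lies above all flat budgets. Since the flat budgets are nested, any choices from them complete a type. Hence $(n+1)^n\leq N\leq(n+1)^{2n}$. For one period, $8n^2$ inequalities suffice. For a complete panel with two such periods, $\xc(P)=2^{\Theta(n\log n)}$. In particular, DRUM has no characterization of size $2^{O(J)}$, where $J$ is the total number of budgets.
\end{example}

The lower bound in Theorem~\ref{thm:main} comes from a fact about a single period.

\begin{definition}[Independent Questions]
A question is a linear function that takes only the values $0$ and $1$ on types. A collection of $m$ questions is independent if each of the $2^m$ lists of answers is given by some type.
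\end{definition}

Linearity means that the share of consumers who answer ``yes'' can be computed from the observed choice probabilities. An example is whether the choice from a given budget falls in a given set of patches. All logarithms below are to base $2$.

\begin{theorem}\label{thm:cube}
Consider any finite collection of budgets with any number of goods. Let $N$ be the number of types and $m$ the largest number of independent questions. Then
\[
m\leq\log N\leq191\,m.
\]
\end{theorem}

A direct application of the Sauer--Shelah lemma to the type vectors would lose a factor of the logarithm of the number of patches. Removing this factor requires the geometry of budgets. We peel the price vectors into convex layers and show that, after collinear duplicates are merged, a constant fraction of the budgets that cross another budget can be given free binary choices at the same time.

\section{Beyond the Simple-Setup: Pencils}\label{sec:pencil}

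Throughout this section the panel is complete. Call a linear function $h^t$ \emph{valid} in period $t$ if it is nonnegative on $\R^t$.

\begin{definition}[Product Axioms]
The demand $\rho$ satisfies the product axioms if $(h^1\otimes\dots\otimes h^T)(\rho)\geq0$ whenever each $h^t$ is valid in period $t$.
\end{definition}

These axioms are necessary for DRUM. They include \emph{stability}: the sum of $\rho$ over the patches of a period-$t$ budget does not depend on that budget. Indeed, the difference of the totals on two budgets is valid with either sign, and each coordinate is valid. They also include the monotonicity and intensity monotonicity of KA, and any other condition obtained by iterating static inequalities across periods.

\begin{definition}[Pencil]
A period is a pencil if it has at most one crossing line.
\end{definition}

With two goods, this means that all crossings occur at one bundle, as under Slutsky-compensated price changes. A period with two budgets is always a pencil. In a pencil, number the crossing budgets $1,\dots,n$ in the order of their prices along the crossing line, and let $d$ be the direction of this order. Each of them has two patches, labeled $+$ and $-$ according to the sign of $d'y$. Every other budget has one patch. For a vector $v$ indexed by patches, put
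\[
\delta_l(v)=v(+|l)-v(+|l+1),\qquad l=0,\dots,n.
\]
Here $v(+|l)$ is the entry for patch $+$ of budget $l$, $v(+|0)$ is the total of $v$ on a fixed budget, and $v(+|n+1)=0$. If all periods other than $s$ are pencils and $\mathbf l=(l_t)_{t\neq s}$, let $\Delta_{\mathbf l}\rho$ be the result of applying $\delta_{l_t}$ in every period $t\neq s$. This mixed difference is a vector indexed by the patches of period $s$.

\begin{theorem}\label{thm:pencil}
The product axioms characterize DRUM if and only if at most one period is not a pencil. If all periods other than $s$ are pencils, the following are equivalent:
\begin{enumerate}
\item $\rho$ is consistent with DRUM.
\item $\rho$ is stable and $\Delta_{\mathbf l}\rho\in C^s$ for every $\mathbf l$.
\end{enumerate}
\end{theorem}

With two goods, (ii) is an explicit list of axioms for arbitrary budgets in period $s$: $\rho$ is stable, and each $\Delta_{\mathbf l}\rho$ is nonnegative and satisfies \eqref{eq:warp}. If period $s$ is also a pencil, then for any $K$ condition (ii) says that $\rho$ is stable and all its mixed differences are nonnegative. For two periods with two budgets each, this is Theorem~2 of KA.

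\begin{example}[Two goods, three budgets]\label{ex:pr}
In each of two periods, take the steep budget $(3,1)$ and the flat budgets $(1,3)$ and $(2,6)$, called $1$ and $2$. From the steep budget, everyone picks the patch above both flat budgets. From a flat budget, half of the consumers choose above the steep budget and half below. A consumer who faces flat budgets $j$ and $k$ in the two periods picks the same side twice, unless $j=k=2$, when she picks opposite sides. The proof of Theorem~\ref{thm:pencil} shows that this demand satisfies all product axioms. Yet no profile of types follows the pattern on all four pairs $(j,k)$, so DRUM fails.
\end{example}

The pattern is that of \citet{PR}, and it violates the inequality of \citet{CHSH}. The introduction of \citet{KAPG} (August 2023 version) announces that their $\mathrm D$-monotonicity is sufficient with two goods and any number of budgets. Example~\ref{ex:pr} shows that no condition of product form can have this property when $T\geq2$.

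\section{General Case: The Role of Goods and Periods}\label{sec:general}

Theorem~\ref{thm:main} reduces the dynamic problem to counting types and to the static term $\sigma$. With two goods, $\sigma$ is small. With three goods it need not be, even though there are only polynomially many patches.

\begin{proposition}\label{prop:three}
For every graph $G$ with $n$ nodes and $e\geq1$ edges, there are $n+e$ budgets with $K=3$ such that a face of $P^1$ maps linearly onto the independent set polytope of $G$. Consequently, there are arbitrarily large collections of $J$ budgets with three goods for which $\xc(P^1)\geq2^{\Omega(J/\log J)}$.
\end{proposition}

Thus the static flow characterization of \citet{CSZ} is optimal in the worst case up to a logarithmic factor in the exponent.

\begin{corollary}\label{cor:dich}
Fix $K\geq2$ and $T\geq1$, and consider complete panels. DRUM has linear characterizations of size polynomial in the number of budgets, for all collections of budgets, if and only if $K=2$ and $T=1$.
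\end{corollary}

A long list of axioms could still be easy to check. This too fails in the smallest dynamic case, unless $\mathrm P=\mathrm{NP}$.

\begin{proposition}\label{prop:np}
Deciding whether $\rho$ is consistent with DRUM is NP-hard for $K=T=2$.
\end{proposition}

\section{Intersection Patches}\label{sec:int}

Theorem~1 of KA allows positive probability on patches that lie on several budgets. Let $\bar N_t$, $\bar P$, $\bar M$, and $\bar\sigma$ be defined as before for this larger model, in which types are all selections of patches generated by continuous, strictly concave, monotone utilities.

\begin{proposition}\label{prop:int}
We always have $\xc(P)\leq\xc(\bar P)\leq\bar M\bar\sigma$. If every patch contains a strictly positive bundle, then $\bar N_t\leq N_t^2$ for all $t$. If, in addition, the panel is pairwise complete, then $\xc(\bar P)\geq(\bar M\bar\sigma)^{1/1400}$.
\end{proposition}

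\section{Conclusion}\label{sec:conc}

For every collection of budgets, the smallest linear characterization of DRUM is polynomially equivalent to one that lists the types of all periods but one. Axioms built from static restrictions suffice exactly when all periods but at most one are pencils. An experimenter who chooses the budgets can therefore obtain a short and complete test by using compensated price changes along a single line.

Some questions remain open. We have not optimized the exponent $1/700$, and we do not know its best value. With three or more goods, we bound the static term $\sigma$ from below only in the worst case. Our lower bound also does not cover panels that are far from pairwise complete.

\begin{thebibliography}{99}\small
\bibitem[Anstee et~al.(2002)]{ARS} Anstee, R.~P., R\'onyai, L. and Sali, A. (2002). Shattering news. \emph{Graphs and Combinatorics}, 18, 59--73.
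\bibitem[Aubrun et~al.(2021)]{ALPP} Aubrun, G., Lami, L., Palazuelos, C. and Pl\'avala, M. (2021). Entangleability of cones. \emph{Geometric and Functional Analysis}, 31, 181--205.
\bibitem[Boodaghians and Vetta(2015)]{BV} Boodaghians, S. and Vetta, A. (2015). Testing consumer rationality using perfect graphs and oriented discs. In \emph{Web and Internet Economics (WINE 2015)}.
\bibitem[Chambers et~al.(2024)]{CMT} Chambers, C.~P., Masatlioglu, Y. and Turansick, C. (2024). Correlated choice. \emph{Theoretical Economics}, 19, 1087--1117.
\bibitem[Chang et~al.(2026)]{CSZ} Chang, H., Saito, K. and Zhu, M. (2026). Random utility models in the consumption-budget setting: vertex and network-flow characterizations. arXiv:2611.17692. See also arXiv:2611.19177.
\bibitem[Chor and Goldreich(1988)]{CG} Chor, B. and Goldreich, O. (1988). Unbiased bits from sources of weak randomness and probabilistic communication complexity. \emph{SIAM Journal on Computing}, 17, 230--261.
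\bibitem[Clauser et~al.(1969)]{CHSH} Clauser, J.~F., Horne, M.~A., Shimony, A. and Holt, R.~A. (1969). Proposed experiment to test local hidden-variable theories. \emph{Physical Review Letters}, 23, 880--884.
\bibitem[Fiorini et~al.(2015)]{FMPTW} Fiorini, S., Massar, S., Pokutta, S., Tiwary, H.~R. and de Wolf, R. (2015). Exponential lower bounds for polytopes in combinatorial optimization. \emph{Journal of the ACM}, 62, Article 17.
\bibitem[G\"o\"os et~al.(2018)]{GJW} G\"o\"os, M., Jain, R. and Watson, T. (2018). Extension complexity of independent set polytopes. \emph{SIAM Journal on Computing}, 47, 241--269.
\bibitem[Han(2017)]{Han} Han, Z. (2017). A note on the weak Dirac conjecture. \emph{Electronic Journal of Combinatorics}, 24. arXiv:1701.06266.
\bibitem[Hoderlein and Stoye(2015)]{HS} Hoderlein, S. and Stoye, J. (2015). Testing stochastic rationality and predicting stochastic demand: the case of two goods. \emph{Economic Theory Bulletin}, 3, 313--328.
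\bibitem[Kaibel and Weltge(2015)]{KW} Kaibel, V. and Weltge, S. (2015). A short proof that the extension complexity of the correlation polytope grows exponentially. \emph{Discrete \& Computational Geometry}, 53, 397--401.
\bibitem[Kashaev and Aguiar(2022)]{KA} Kashaev, N. and Aguiar, V.~H. (2022). Nonparametric analysis of dynamic random utility models. arXiv:2204.07220.
\bibitem[Kashaev et~al.(2023)]{KAPG} Kashaev, N., Aguiar, V.~H., Pl\'avala, M. and Gauthier, C. (2023). Dynamic and stochastic rational behavior. arXiv:2302.04417.
\bibitem[Kashaev et~al.(2026)]{KPA} Kashaev, N., Pl\'avala, M. and Aguiar, V.~H. (2026). Entangled vs.\ separable choice. arXiv:2403.09045, December 2026 version.
\bibitem[Kitamura and Stoye(2018)]{KS} Kitamura, Y. and Stoye, J. (2018). Nonparametric analysis of random utility models. \emph{Econometrica}, 86, 1883--1909.
\bibitem[Koida and Shirai(2024)]{KoS} Koida, N. and Shirai, K. (2024). A dual approach to nonparametric characterization for random utility models. arXiv:2403.04328.
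\bibitem[McFadden and Richter(1990)]{MR} McFadden, D. and Richter, M.~K. (1990). Stochastic rationality and revealed stochastic preference. In \emph{Preferences, Uncertainty, and Optimality}, Westview Press, 161--186.
\bibitem[Pitowsky(1991)]{Pit} Pitowsky, I. (1991). Correlation polytopes: their geometry and complexity. \emph{Mathematical Programming}, 50, 395--414.
\bibitem[Popescu and Rohrlich(1994)]{PR} Popescu, S. and Rohrlich, D. (1994). Quantum nonlocality as an axiom. \emph{Foundations of Physics}, 24, 379--385.
\bibitem[Rose(1958)]{Rose} Rose, H. (1958). Consistency of preference: the two-commodity case. \emph{Review of Economic Studies}, 25, 124--125.
\bibitem[Sauer(1972)]{Sauer} Sauer, N. (1972). On the density of families of sets. \emph{Journal of Combinatorial Theory, Series A}, 13, 145--147.
\bibitem[Smeulders et~al.(2021)]{SCD} Smeulders, B., Cherchye, L. and De Rock, B. (2021). Nonparametric analysis of random utility models: computational tools for statistical testing. \emph{Econometrica}, 89, 437--455.
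\bibitem[Yannakakis(1991)]{Yan} Yannakakis, M. (1991). Expressing combinatorial optimization problems by linear programs. \emph{Journal of Computer and System Sciences}, 43, 441--466.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

\subsection{Preliminaries}

Extension complexity does not increase when we pass to a face or to a linear image, since either operation only adds equalities and unknowns to a characterization. We use the following published results. Let $\COR(n)=\conv\{xx':x\in\{0,1\}^n\}$.

\begin{enumerate}[label=(F\arabic*)]
\item $\xc(\COR(n))\geq1.5^n$ \citep{KW}. Deciding membership in $\COR(n)$ is NP-complete \citep{Pit}.
\item Among $n$ non-collinear points in the plane, some point lies on at least $\lceil n/3\rceil+1$ of the lines that they determine \citep{Han}. The same holds in $\Real^K$, by a generic projection to the plane.
\item If a subset of $\{0,1\}^\kappa$ does not realize all patterns on any $m+1$ coordinates, then it has at most $\sum_{i\leq m}\binom\kappa i$ elements (the Sauer--Shelah lemma; \citealp{Sauer}).
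\item There are arbitrarily large bounded-degree graphs on $n$ nodes whose independent set polytopes have extension complexity $2^{\Omega(n/\log n)}$ \citep{GJW}.
\item With two goods, the weak axiom of revealed preference implies the strong axiom \citep{Rose}. Thus a selection of patches without cycles of length two is a type.
\end{enumerate}

When we work within one period, we drop the index $t$ and often identify budget $j$ with the point $p_j$. Let $\Omega=\Real^K_{++}$. A \emph{direction} $z\in\Omega$ determines the bundle $z/(p_j'z)$ on budget $j$. This bundle lies below budget $k$ exactly when $p_k'z<p_j'z$, in which case we say that $k$ \emph{beats} $j$ at $z$. The patches of $j$ therefore correspond to the open cells into which the hyperplanes
\[
H_{jk}=\{z:(p_k-p_j)'z=0\},\qquad k\neq j,
\]
cut $\Omega$. The hyperplane $H_{jk}$ meets $\Omega$ if and only if $j$ and $k$ cross. Also, $H_{jk}=H_{jk'}$ if and only if $p_j,p_k,p_{k'}$ are collinear. If $j$ and $k$ do not cross, the one with the smaller sum of prices beats the other at every direction. A direction is \emph{regular} if the numbers $p_j'z$ are all distinct. Regular directions are dense in $\Omega$.

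A \emph{ranked list} is a sequence of distinct budgets $j$, each with a nonempty set $Z_j$ of regular directions, such that $j$ beats all later members of the list at every $z\in Z_j$. The list is \emph{free} if each $Z_j$ consists of two directions in different patches of $j$.

\begin{lemma}\label{lem:ext}
Given a ranked list, one can fix a patch on each unlisted budget so that every selection of directions from the sets $Z_j$ yields a type.
\end{lemma}

\begin{proof}
Take an unlisted budget $k$. Let $j$ be the first member that $k$ beats at some $z\in Z_j$. Insert $k$ just before $j$, with $Z_k=\{z\}$. At $z$, budget $k$ beats $j$ and hence all later members. By regularity and the choice of $j$, every earlier member beats $k$ at all of its own directions. If there is no such $j$, put $k$ last with any regular direction. In both cases the list remains ranked. Once all budgets are listed, a selected patch lies only below earlier budgets, so there are no cycles.
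\end{proof}

In particular, a free list of length $f$ gives $f$ independent questions: for each member, ask whether the first of its two patches is selected.

\subsection{Proof of Proposition~\ref{prop:char}}

Given a mixture of profiles, collect the terms with the same $r\in\R^{-s}$ to obtain (ii). Conversely, expand each $\eta_r$ as a nonnegative combination of types. The resulting weights add up to one because $\rho$ does so on each observed path.

Let $K=2$. Every type satisfies \eqref{eq:warp} with $\lambda=1$, which gives necessity. For sufficiency, the case $\lambda=0$ is trivial, so normalize $\lambda=1$. Order the patches of each budget by $y_1/y_2$. Draw one uniform random variable $U$ on $(0,1)$ and select the $U$-quantile patch of $\eta$ on every budget. If $j$ and $k$ cross, the part of $j$ below $k$ and the part of $k$ below $j$ are on opposite sides of the crossing point. So the two corresponding events are an initial and a final interval of values of $U$. By \eqref{eq:warp}, they are almost surely disjoint. Budgets that do not cross cannot form a cycle of length two. By (F5), the selection is almost surely a type, and its mean is $\eta$. \qed

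\subsection{Proof of Theorem~\ref{thm:main}}

\textbf{Upper bound.} Take a characterization of $P^s$ of size $\sigma$. Multiply its constant terms by $\lambda(\eta)$, the total of $\eta$ on the first budget. We claim that the new system describes $C^s$. It is solvable for every $\eta\in C^s$, and a solution with $\lambda(\eta)>0$ is a positive multiple of a solution of the original system. A solution with $\lambda(\eta)=0$ gives a recession direction of the bounded set $P^s$, so $\eta=0$. If a solution had $\lambda(\eta)<0$, then $\eta+|\lambda(\eta)|\pi$ would be a recession direction, hence zero, for every $\pi\in P^s$. This is impossible, because some budgets cross and so $N_s\geq2$ by Lemma~\ref{lem:ext}.

Use one copy of this system for each of the $M$ vectors $\eta_r$ in Proposition~\ref{prop:char}, and add the equality $\sum_r\lambda(\eta_r)=1$. This characterizes $P$ with $M\sigma$ inequalities.

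\textbf{Lower bound.} Since $P^s$ is a linear image of $P$, we have $\sigma\leq\xc(P)$. We may therefore assume $M>1$. Let $m_t$ be the largest number of independent questions in period $t$, and let $u$ maximize $m_t$. Assign the periods one by one to two groups, always to the group with the smaller current sum of $m_t$. The final sums differ by at most $m_u$. By Theorem~\ref{thm:cube}, the smaller sum $n$ satisfies
\[
n\geq\frac12\sum_{t\neq u}m_t\geq\frac1{382}\sum_{t\neq u}\log N_t\geq\frac{\log M}{382}.
\]
Select $n$ of these questions from each group, and let $x,y\in\{0,1\}^n$ be the answers of a profile of types. Types can be combined freely across periods, so all pairs $(x,y)$ occur.

Each product $x_iy_k$ is a linear combination of products of two patch indicators from different periods. By pairwise completeness, each such product is a sum of observed coordinates of $a^1\otimes\dots\otimes a^T$. The answers $x_i$ and $y_k$ are linear in these coordinates as well. Hence $P$ maps linearly onto
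\[
Q=\conv\{(x,y,xy'):x,y\in\{0,1\}^n\}.
\]
The inequality $\sum_i(x_i+y_i-2x_iy_i)\geq0$ is linear on $Q$, and it is tight at a vertex exactly when $x=y$. The face it defines projects onto $\COR(n)$. By (F1), $\xc(P)\geq1.5^n\geq M^{1/654}$. Therefore $M\sigma\leq\xc(P)^{655}\leq\xc(P)^{700}$. \qed

\subsection{Proof of Theorem~\ref{thm:cube}}

The inequality $2^m\leq N$ is clear. For the other inequality, call a budget \emph{pure} if it lies on exactly one crossing line, and \emph{rich} if it lies on at least two. All other budgets have a single patch. A \emph{block} is either one rich budget or the set of all pure budgets on one crossing line. Let $w$ be the number of blocks, and let $f\leq m$ be the largest length of a free list. Lemmas~\ref{lem:geom} and~\ref{lem:count} below give $\log N\leq6w+5m\leq191m$.

\begin{lemma}\label{lem:geom}
$w\leq31f$.
\end{lemma}

\begin{proof}
\textbf{Step 1: pure blocks.} Take one budget from each pure block. No two of them cross, since otherwise they would lie on the same crossing line. Each has two patches. Ordered by the sum of prices, they form a free list. So there are at most $f$ pure blocks.

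\textbf{Step 2: layers.} Let $A_1$ be the set of rich budgets. Given a nonempty $A_\ell$, let $F_\ell(z)$ be the set of minimizers of $p_j'z$ over $j\in A_\ell$. Define
\[
\Lambda_\ell=\bigcup_{z\in\Omega}F_\ell(z),\qquad A_{\ell+1}=A_\ell\setminus\Lambda_\ell .
\]
The layers $\Lambda_\ell$ partition the rich budgets. If $F_\ell(z)$ and $F_\ell(\tilde z)$ intersect, their intersection is $F_\ell(z+\tilde z)$. So each $j\in\Lambda_\ell$ belongs to a smallest set of this form, which we denote by $\Phi_j=F_\ell(z_j)$. By minimality,
\begin{equation}\label{eq:nest}
k\in\Phi_j\quad\Longrightarrow\quad\Phi_k\subseteq\Phi_j .
\end{equation}
A \emph{group} consists of all budgets $j$ with the same set $\Phi_j$. The \emph{dimension} of $j$, and of its group, is the affine dimension of $\Phi_j$.

\textbf{Step 3: at most $6f$ rich budgets have dimension two or more.} Let $G$ be such a group, with common set $\Phi=F_\ell(z)\supseteq G$. There is $o\in\Phi$ such that $G\setminus\{o\}$ meets at least $|G|/3$ distinct lines through $p_o$. If $G$ is not collinear, this is (F2). If $G$ lies on a line, take $o\in\Phi$ off that line. Select one member of $G\setminus\{o\}$ on each of these lines.

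The vectors $p_j-p_o$ of the selected budgets are pairwise linearly independent. Hence, for generic $\alpha,\beta\in\Real^K$, the numbers $c_j=\alpha'(p_j-p_o)$ are nonzero and the ratios $\theta_j=\beta'(p_j-p_o)/c_j$ are distinct. After replacing $\alpha$ by $-\alpha$ if necessary, at least half of the selected budgets have $c_j>0$. Retain these; there are at least $|G|/6$ of them.

For a retained $j$, put $z_j^*=z+\varepsilon(\beta-\theta_j\alpha)$. For small $\varepsilon>0$, this direction is in $\Omega$, and $j$ beats all of $A_\ell\setminus\Phi$ there. Moreover, for every retained $k\in G$,
\[
(p_j-p_o)'z_j^*=0,\qquad(p_k-p_j)'z_j^*=\varepsilon c_k(\theta_k-\theta_j).
\]
Let $Z_j$ consist of two regular directions close to $z_j^*$, on opposite sides of $H_{jo}$. They are in different patches of $j$. At both, $j$ beats all of $A_\ell\setminus\Phi$ and every retained $k\in G$ with $\theta_k>\theta_j$.

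Do this for all groups of dimension at least two. List the retained budgets by increasing layer, then by increasing $|\Phi_j|$, and within each group by increasing $\theta_j$. If $k$ comes after $j\in\Lambda_\ell$ and is in another group, then $k\in A_\ell\setminus\Phi_j$ by \eqref{eq:nest}. So the list is free, which proves the claim.

\textbf{Step 4: two patches for each budget of dimension zero or one.} Let $j\in\Lambda_\ell$. If $j$ has dimension zero, put $\Omega_j=\Omega$. For each group of dimension one, fix a vector $d\neq0$ parallel to the line containing its set $\Phi_j$. For $j$ in this group, $\{z:d'z=0\}$ is one of the hyperplanes of $j$, and it contains $z_j$. Since $j$ is rich, another of its hyperplanes meets $\Omega$. So there is a sign $\epsilon_j\in\{-1,1\}$ such that
\[
\Omega_j=\{z\in\Omega:\epsilon_jd'z>0\}
\]
contains more than one patch of $j$.

In both cases, $\Omega_j$ is open and convex, contains at least two patches of $j$, and has $z_j$ in its closure. Let $\Pi_j\subseteq\Omega_j$ be a patch of $j$ whose closure contains $z_j$. Budget $j$ beats all of $A_\ell\setminus\Phi_j$ near $z_j$, and therefore on all of $\Pi_j$.

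Follow a generic segment from $\Pi_j$ to another patch in $\Omega_j$. It leaves $\Pi_j$ at a point $z_j^*\in\Omega_j$ that lies on exactly one of the distinct hyperplanes of $j$, and it enters a patch $\tilde\Pi_j\subseteq\Omega_j$. The budgets whose comparison with $j$ changes at $z_j^*$ all lie on one line $L_j$ through $p_j$, and they tie with $j$ at $z_j^*$. The line $L_j$ meets the affine hull of $\Phi_j$ only at $p_j$. In dimension one, this is because $d'z_j^*\neq0$.

Call the members of $A_\ell\setminus\Phi_j$ on $L_j$ the \emph{blockers} of $j$. On both $\Pi_j$ and $\tilde\Pi_j$, budget $j$ beats every member of $A_\ell\setminus\Phi_j$ that is not a blocker.

\textbf{Step 5: at most one blocker in the same class.} Divide the budgets of dimension zero into two classes by the parity of their layer. Divide those of dimension one into four classes by this parity and by the sign $\epsilon_j$. We claim that $j\in\Lambda_\ell$ has at most one blocker in its own class.

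A blocker $k$ ties with $j$ at $z_j^*$, which is in the closure of $\Pi_j$. So $k$ minimizes $p_i'z_j^*$ over $i\in A_\ell\setminus\Phi_j$. This set contains $A_{\ell+1}$. Hence, if $k\notin\Lambda_\ell$, then $k\in\Lambda_{\ell+1}$, which has the wrong parity. All blockers in the class of $j$ are therefore in $\Lambda_\ell$.

Suppose there are two, $k$ and $k'$. Both are beaten by $j$ at $z_j$, so they lie on the same side of $p_j$ on $L_j$. Say $p_k$ is strictly between $p_j$ and $p_{k'}$. Since $k$ is a minimizer over $A_\ell$ at $z_k$, so are $j$ and $k'$. Thus $j\in\Phi_k$, and $\Phi_j\subseteq\Phi_k$ by \eqref{eq:nest}. But $p_k$ is outside the affine hull of $\Phi_j$. So $k$ has larger dimension than $j$, a contradiction.

\textbf{Step 6: each class has at most $4f$ members.} Fix a class. Mark each group independently with probability $1/2$. Retain a member $j$ of the class if its group is marked and the group of its blocker in the class, if there is one, is not marked. A blocker is outside $\Phi_j$, so these two groups differ. Each member is thus retained with probability at least $1/4$. Fix an outcome that retains at least a quarter of the class. No retained budget is a blocker of another.

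Give each retained $j$ one regular direction in $\Pi_j$ and one in $\tilde\Pi_j$. List the retained budgets by increasing layer and, within each group of dimension one, by increasing $\epsilon d'p_j$, where $\epsilon$ is the sign of the class. Let $k$ come after $j\in\Lambda_\ell$. If $k\notin\Phi_j$, then $j$ beats $k$ at both directions by Step~4. If $k\in\Phi_j$, then both have dimension one and $\Phi_k\subseteq\Phi_j$. All budgets on this line tie at $z_k$, so $\Phi_k=\Phi_j$. Then $p_k-p_j$ is a positive multiple of $\epsilon d$, and $j$ beats $k$ throughout $\Omega_j$. The list is therefore free.

Adding the bounds from Steps 1, 3, and 6 gives $w\leq f+6f+6\cdot4f=31f$.
\end{proof}

The next proof combines the order-shattering count of \citet{ARS} with a collision estimate of the kind used for the block sources of \citet{CG}.

\begin{lemma}\label{lem:count}
$\log N\leq6w+5m$.
\end{lemma}

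\begin{proof}
\textbf{Step 1: states.} The \emph{state} of a rich block is its selected patch. For a pure block, number its budgets $1,\dots,n$ along their line, with direction $d$. Each has two patches, $+$ and $-$, given by the sign of $d'z$. If $i<j$, then selecting $-$ from $i$ and $+$ from $j$ creates a cycle. So a type selects $+$ from budgets $1,\dots,l$ and $-$ from the rest, for some $l\in\{0,\dots,n\}$. Call $l$ the state of the block. Its indicator is the linear function $\delta_l$ of Section~\ref{sec:pencil}, formed from the budgets of the block.

A type is determined by its $w$ states, so the types form a set $V\subseteq X_1\times\dots\times X_w$ with $|V|=N$. Every $0/1$ function of the state of a single block is a question.

\textbf{Step 2: a regular subtree.} Call a vector $b=(b_1,\dots,b_w)$ of nonnegative integers a \emph{shape} of $V$ if there is a nonempty $W\subseteq V$ with the following property. For every $i$, each initial segment of length $i-1$ that occurs in $W$ has exactly $2^{b_i}$ extensions of length $i$ that occur in $W$. Write $|b|=\sum_ib_i$, so that $|W|=2^{|b|}$. We claim that, for any subset $V$ of a finite product,
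\begin{equation}\label{eq:shape}
\sum_{b\text{ shape of }V}2^{|b|}\geq|V|.
\end{equation}
This is trivial for $w=0$. For $w\geq1$, let $V_x$ be the set of continuations of the first coordinate $x$. Let $n(\tilde b)$ be the number of $x$ for which $\tilde b$ is a shape of $V_x$. Then $(b_1,\tilde b)$ is a shape of $V$ whenever $2^{b_1}\leq n(\tilde b)$, and these powers of two add up to at least $n(\tilde b)$. By induction, the left side of \eqref{eq:shape} is at least
\[
\sum_{\tilde b}n(\tilde b)2^{|\tilde b|}=\sum_x\ \sum_{\tilde b\text{ shape of }V_x}2^{|\tilde b|}\geq\sum_x|V_x|=|V|.
\]
Now fix a shape $b$ with the largest sum $\kappa=|b|$, and a corresponding set $W$. There are at most $\binom{\kappa+w}{w}\leq2^{\kappa+w}$ shapes, so \eqref{eq:shape} gives $\log N\leq2\kappa+w$.

\textbf{Step 3: from states to bits.} Draw independent uniformly random maps $g_i:X_i\to\{0,1\}^{b_i}$, and let $g=(g_1,\dots,g_w)$. For a fixed $x\in W$, the expected number of $\tilde x\in W$ with $g(\tilde x)=g(x)$ is
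\[
\sum_{\tilde x\in W}\ \prod_{i:\,\tilde x_i\neq x_i}2^{-b_i}\leq2^w.
\]
To see the inequality, sum over the coordinates from last to first. Given the earlier coordinates, $\tilde x_i$ takes $2^{b_i}$ values. At most one of them equals $x_i$, so their weights add up to at most $2$.

Hence some $g$ has at most $2^{\kappa+w}$ ordered pairs $(x,\tilde x)\in W^2$ with $g(x)=g(\tilde x)$. By the Cauchy--Schwarz inequality, $|g(W)|\geq2^{2\kappa}/2^{\kappa+w}=2^{\kappa-w}$. Each of the $\kappa$ bits of $g$ is a question, and no $m+1$ questions are independent. By (F3),
\[
2^{\kappa-w}\leq\sum_{i\leq m}\binom\kappa i\leq2^m\sum_{i=0}^{\kappa}\binom\kappa i2^{-i}=2^m(3/2)^\kappa .
\]
Since $\log(4/3)>0.4$, we get $\kappa\leq2.5(w+m)$. Thus $\log N\leq2\kappa+w\leq6w+5m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pencil}}

\textbf{Sufficiency.} Consider a pencil with $n$ crossing budgets. As in Step~1 of Lemma~\ref{lem:count}, a type must select $+$ from budgets $1,\dots,l$ and $-$ from the others, for some $l$. Each such selection $a_l$ is a type, by Lemma~\ref{lem:ext} applied to the ranked list $1,\dots,l,n,n-1,\dots,l+1$. We have $\delta_l(a_k)=1$ if $l=k$ and $\delta_l(a_k)=0$ otherwise. So each $\delta_l$ is valid, and $a_0,\dots,a_n$ are linearly independent. The space of vectors with equal totals on all budgets has dimension $n+1$. Every $v$ in this space therefore satisfies $v=\sum_l\delta_l(v)a_l$.

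Suppose all periods other than $s$ are pencils. If $\rho$ is stable, we can apply this identity in each period $t\neq s$ to get
\[
\rho=\sum_{\mathbf l}\Big(\bigotimes_{t\neq s}a^t_{l_t}\Big)\otimes\Delta_{\mathbf l}\rho .
\]
So (ii) implies (i) by Proposition~\ref{prop:char}. Next, (i) implies the product axioms. These imply stability and $h(\Delta_{\mathbf l}\rho)\geq0$ for every $h$ that is valid in period $s$. Since $C^s$ is a closed convex cone, (ii) follows.

\textbf{Necessity.} We first show that a period with two or more crossing lines has a free list of length two. Consider the budgets that cross some other budget. If two of them do not cross each other, they form such a list. Otherwise they cross pairwise and are not all collinear, so we can take three non-collinear ones. Let $j$ be the one that beats the other two at some regular direction. Move along a generic segment from there to a direction at which $j$ is beaten by one of them. At the first tie, $j$ ties with exactly one of them, $o$, and still beats the other, $k$. Give $j$ two nearby regular directions on opposite sides of $H_{jo}$. Give $k$ any two regular directions in different patches. This is a free list.

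Now suppose that periods $1$ and $2$, say, are not pencils. By Lemma~\ref{lem:ext}, period~$1$ has four types
\[
\alpha_0\pm\alpha_1\pm\alpha_2,
\]
where $\alpha_i$ is half the difference between the indicator vectors of the two patches of the $i$-th listed budget. Period~$2$ has four types $\beta_0\pm\beta_1\pm\beta_2$ of the same form. Put
\[
\rho=\alpha_0\otimes\beta_0+\alpha_1\otimes\beta_1+\alpha_1\otimes\beta_2+\alpha_2\otimes\beta_1-\alpha_2\otimes\beta_2 ,
\]
and take the Kronecker product with a fixed type in each remaining period.

If $h$ is valid in period~$1$, then $h(\alpha_0)\geq|h(\alpha_1)|+|h(\alpha_2)|$. The same holds in period~$2$. Multiplying the two inequalities shows that $\rho$ satisfies the product axioms. In particular $\rho\geq0$. Its total on each budget path is one, because $\alpha_0,\beta_0$ have total one and $\alpha_1,\alpha_2,\beta_1,\beta_2$ have total zero on every budget.

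Let $X_i$ be the difference between the two patch coordinates of the $i$-th listed budget in period~$1$, and define $Y_i$ likewise in period~$2$. On types, $|X_i|\leq1$ and $|Y_i|\leq1$, so
\[
X_1Y_1+X_1Y_2+X_2Y_1-X_2Y_2\leq|Y_1+Y_2|+|Y_1-Y_2|\leq2 .
\]
The left side is a linear function of the choice path probabilities, and it equals $4$ at $\rho$. Hence $\rho\notin P$. Example~\ref{ex:pr} is the case in which the listed budgets are the two flat ones. \qed

\subsection{Proof of Proposition~\ref{prop:three}}

For $(u,h)\in\Real^2\times\Real$ and $\xi\in\Real^2$ with $\|\xi\|\leq3$, define
\[
p(u,h)=(u_1,u_2,0)+\Big(2+\frac{h-10(u_1+u_2)}{30}\Big)(1,1,1),\qquad
z(\xi)=(10+\xi_1,\,10+\xi_2,\,10-\xi_1-\xi_2).
\]
Then $z(\xi)\in\Omega$ and $p(u,h)'z(\xi)=\xi'u+h+60$. Give node $i$ of $G$ the budget $p(u_i,0)$, where the $u_i$ are distinct unit vectors. Give edge $\gamma$ the budget $p(0,-h_\gamma)$, where the $h_\gamma\in(1,2)$ are distinct. These prices are distinct and strictly positive. Edge $\gamma$ beats edge $\tilde\gamma$ at every $z(\xi)$ when $h_\gamma>h_{\tilde\gamma}$.

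We single out two patches on each budget.
\begin{itemize}
\item Node $i$ is \emph{off} in the patch given by $\xi=-3u_i$. There it beats all other budgets.
\item Node $i$ is \emph{on} in the patch given by a small generic $\xi^0$, the same for all nodes. There it is beaten by every edge.
\item Edge $\gamma$ \emph{points to} its endpoint $i$ in the patch given by $\xi=-\lambda u_i$, with $\lambda$ slightly above $h_\gamma$. There it is beaten by $i$ and beats all other nodes, because $u_i'u_k<1$ for $k\neq i$.
\end{itemize}
Setting the probabilities of all other patches to zero defines a face of $P^1$.

A selection among these patches has a cycle if some edge points to a node that is on. Otherwise, list the nodes that are off, then the edges by decreasing $h_\gamma$, and then the nodes that are on by increasing $u_i'\xi^0$. Each budget is beaten at its selected patch only by earlier budgets, so the selection is a type. Hence the possible sets of nodes that are on are exactly the independent sets of $G$. Projecting the face onto the coordinates of the ``on'' patches gives the independent set polytope. The last claim follows from (F4), since bounded degree gives $n+e=O(n)$. \qed

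\subsection{Proof of Corollary~\ref{cor:dich}}

The case $K=2$, $T=1$ follows from Proposition~\ref{prop:char}. Adding goods whose normalized prices are the same in all budgets changes neither the patches nor the types. For $T\geq2$, use Example~\ref{ex:grid} in two periods and a single budget in the others. For $T=1$ and $K\geq3$, use Proposition~\ref{prop:three}. \qed

\subsection{Proof of Proposition~\ref{prop:np}}

Let $S$ be a symmetric rational $n\times n$ matrix. In both periods, take the steep budget $(3,1)$ and the $n$ flat budgets of Example~\ref{ex:grid}, with rational $\mu_i$. Define $\rho$ as follows. From the steep budget, the patch above all flat budgets is always chosen. From flat budget $j$, the patch below the steep budget is chosen with probability $S_{jj}$. On the path of flat budgets $(j,k)$, this happens in both periods with probability $S_{jk}$. These requirements determine $\rho$ in polynomial time. If some entry of $\rho$ is negative, then $S\notin\COR(n)$.

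Otherwise, note that the types with the prescribed choice from the steep budget correspond to all vectors in $\{0,1\}^n$. So $\rho\in P$ if and only if there are random vectors $x,y\in\{0,1\}^n$ with $\mathbb E x_j=\mathbb E y_j=S_{jj}$ and $\mathbb E x_jy_k=S_{jk}$. These conditions give $\mathbb E(x_j-y_j)^2=0$, so $x=y$ almost surely. Hence $\rho\in P$ if and only if $S\in\COR(n)$, and (F1) applies. \qed

\subsection{Proof of Proposition~\ref{prop:int}}

The polytope $P$ is the face of $\bar P$ on which intersection patches have probability zero. The proof of the upper bound in Theorem~\ref{thm:main} applies to $\bar P$ without change. This gives the first claim.

Suppose every patch contains a strictly positive bundle. Fix a period and a vector $v$ such that the numbers $p_j'v$ are distinct. Take a type of the larger model, generated by a utility whose maximum on budget $j$ is $V_j$. Let $z_j\in\Omega$ be a bundle in the patch it selects from $j$. If $p_k'z_j<p_j'z_j$, then $V_k>V_j$. If $p_k'z_j=p_j'z_j$, then $V_k\geq V_j$.

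For small $\varepsilon>0$, no other budget ties with $j$ at $z_j+\varepsilon v$. If $k$ beats $j$ there, then $(V_k,-p_k'v)$ is lexicographically larger than $(V_j,-p_j'v)$. So the directions $z_j+\varepsilon v$ define a type without intersection patches, and so do the directions $z_j-\varepsilon v$. These two types determine the original one: $(p_k-p_j)'z_j$ is zero when its two perturbations have opposite signs, and otherwise it has their common sign. Hence $\bar N_t\leq N_t^2$.

It follows that $\bar M=\min_u\prod_{t\neq u}\bar N_t\leq M^2$. In a pairwise complete panel, the proof of Theorem~\ref{thm:main} gives $M\leq\xc(P)^{654}\leq\xc(\bar P)^{654}$, and also $\bar\sigma\leq\xc(\bar P)$. Therefore $\bar M\bar\sigma\leq\xc(\bar P)^{1309}\leq\xc(\bar P)^{1400}$. \qed

\end{document}
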